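\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Sharp Betti number bounds for eigenvalues of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove upper bounds for the Laplacian eigenvalues of a metric graph with length $L$ and Betti number $\beta$.
If there are no pendant vertices, the spectral gap is at most $(\beta+1)^2\pi^2/L^2$, and we identify the graphs for which this is optimal.
For higher eigenvalues, we prove a sharp bound in which a cycle costs $1+\frac{2}{\pi}\arcsin\frac13$ in place of the known $\frac32$, except for one cycle at each end of the graph.
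The graph responsible for this constant disproves a conjecture of Band and L\'evy.
The proofs use effective resistances and a factorization of the secular determinant.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how large the eigenvalues of a quantum graph can be when its topology and length are prescribed.
Throughout, $G$ is a finite connected graph with at least one edge; loops and multiple edges are allowed.
A metric $\ell$ turns each edge $e$ into an interval of length $\ell(e)>0$, and $L=L(G,\ell)$ denotes the total length.
We look for continuous functions $f$ on $G$ such that
\begin{equation}
	\begin{cases}
		-f''=\lambda f & \text{on every edge,} \\
		\sum_{e\sim v} f'(v)=0 & \text{at every vertex $v$,}
	\end{cases}
\end{equation}
where the derivatives point into the edges.
The eigenvalues are written $0=\lambda_0(G,\ell)<\lambda_1(G,\ell)\le\lambda_2(G,\ell)\le\ldots$, and $\lambda_1$ is the spectral gap.
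The quantity to be estimated is
\begin{equation}
	M_j(G)=\frac1\pi\,\sup_\ell\, L(G,\ell)\sqrt{\lambda_j(G,\ell)}, \qquad j\ge1.
\end{equation}
In the notation of \cite{A}, we have $\Lambda_j(G)=M_j(G)^2\pi^2$.
Let $p=p(G)$ count the pendant vertices, and let $\beta=\beta(G)$ be the Betti number, that is, the number of edges minus the number of vertices plus one.

Ariturk \cite{A} proved that
\begin{equation}
	M_j(G)\le j-1+2\beta+\frac p2,
\end{equation}
with equality for trees.
He also showed that $M_1(G)=\beta+1$ when $G=K_4$, and when $G$ has no loops or pendant vertices and becomes a tree after one vertex is deleted.
Berkolaiko, Kennedy, Kurasov, and Mugnolo \cite{BKKM} obtained the stronger estimate
\begin{equation}
\label{bkkm}
	M_j(G)\le j-1+\frac{3\beta}2+\frac p2
\end{equation}
for every $G$ other than a cycle.
To our knowledge, this is the best bound of its kind in the literature.
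Kurasov and Serio \cite{KuS} and Serio \cite{S} showed that it is attained, for suitable $j$, by trees with loops attached at leaves.
In the opposite direction, Band and L\'evy \cite{BL} observed that $M_1(G)\ge\beta+p/2$.
They conjectured \cite[Section 9]{BL} that $M_1(G)$ is always attained on a contraction of $G$ which is a dipole or a stower.
A dipole, or mandarin, consists of parallel edges between two vertices.
A stower consists of loops and pendant edges at one vertex.

Our first theorem improves \eqref{bkkm} by taking the position of the cycles into account.
Deleting all bridges of $G$ leaves its 2-edge-connected components, which we call \emph{pieces}.
The pieces and the bridges form a tree.
An \emph{end} is a piece incident to exactly one bridge; it is either a pendant vertex or contains a cycle.
Let $b=b(G)$ be the number of ends containing a cycle, with the convention that $b=2$ if $G$ has no bridges.
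Then $p+b\ge2$, and $b\le\beta$ unless $G$ is a cycle.
Set
\begin{equation}
	\kappa=\frac2\pi\arcsin\frac13=0.2163\ldots
\end{equation}

\begin{Theorem}
\label{thmall}
If $G$ is not a cycle, then for $j\ge1$,
\begin{equation}
\label{all}
	M_j(G)\le j-1+\beta+\frac{p+b}2+\kappa(\beta-b).
\end{equation}
\end{Theorem}

This is smaller than \eqref{bkkm} by $(\frac12-\kappa)(\beta-b)$.
The next theorem shows that the constant $\kappa$ is optimal.

\begin{Theorem}
\label{thmsharp}
Given integers $\beta\ge b\ge0$ and $p\ge0$ with $p+b\ge2$, there is a graph with these invariants for which \eqref{all} is an equality for all $j\ge\beta+1$.
Given $\beta\ge2$, there is a bridgeless graph with Betti number $\beta$ for which the two sides of \eqref{all} differ by at most $1-\kappa$ for all $j\ge\beta-1$.
\end{Theorem}

When $j<\beta$, we can improve \eqref{bkkm} without knowing $b$.

\begin{Theorem}
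\label{thmlow}
Suppose $j\ge2$ and $\beta\ge2$, and let $c=\min(j,\beta)$.
Then
\begin{equation}
	M_j(G)\le j-1+\beta+\frac{p+c}2+\kappa(\beta-c).
\end{equation}
\end{Theorem}

For the spectral gap, a different argument lowers the coefficient of $\beta$ to one.

\begin{Theorem}
\label{thmgap}
For every $G$,
\begin{equation}
\label{gap}
	\Big(M_1(G)-1\Big)\Big(M_1(G)-\beta-\frac p2\Big)\le\beta.
\end{equation}
In particular, $M_1(G)\le\beta+\frac p2+1$.
\end{Theorem}

Together with the lower bound of Band and L\'evy, this determines $M_1(G)$ to within one for every graph.
The bound \eqref{gap} is an equality for trees.
It is also sharp for each $\beta$ when $p=0$, and in that case we find all the extremal graphs.

\begin{Theorem}
\label{thmeq}
Suppose $G$ has no pendant vertices and $\beta\ge2$.
Then for every metric $\ell$,
\begin{equation}
\label{leafless}
	\lambda_1(G,\ell)\le\frac{(\beta+1)^2\pi^2}{L^2},
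\end{equation}
with equality if and only if $(G,\ell)$ is an equilateral dipole, up to vertices of degree two.
Moreover, $M_1(G)=\beta+1$ if and only if the vertices of $G$ can be partitioned into two sets, each inducing a tree.
\end{Theorem}

This covers the graphs treated in \cite{A}.
It also gives, for instance, $M_1=5$ for $K_{3,3}$ and $M_1=7$ for the Petersen graph.

Dipoles and stowers suggest the bound $M_1(G)\le\beta+\max(1,p/2)$ for all graphs.
This is false.
Let $P$ be the graph formed by two vertices joined by two edges, with one pendant edge attached to each of the two vertices.

\begin{Theorem}
\label{thmcounter}
We have $M_1(P)=2+\kappa$, whereas $M_1\le2$ for every dipole or stower obtained by contracting $P$.
Hence the conjecture of Band and L\'evy fails.
Furthermore, for each $\beta\ge1$ there is a graph with $p=2$ and $M_1\ge\beta+1+\kappa$.
\end{Theorem}

We do not determine the best bound in terms of $j$, $\beta$, and $p$ alone when $2\le j\le\beta$, or when $j=1$ and both $\beta$ and $p$ are positive.

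The upper bounds come from three lemmas.
The first controls the remainder in Weyl's law.
Let $N(k)$ be the number of eigenvalues less than $k^2$, counted with multiplicity.

\begin{Lemma}
\label{lemweyl}
Suppose $G$ is not a cycle, $k>0$, and $k^2$ is not an eigenvalue of $(G,\ell)$.
Then
\begin{equation}
	\bigg|N(k)-\frac{kL}\pi+\frac{\beta-1}2\bigg|\le\frac{\beta+p+b-1}2+\kappa(\beta-b).
\end{equation}
\end{Lemma}

The second concerns the lowest eigenvalue $\lambda_1(G,\ell;r)$ of the problem in which the condition at one vertex $r$ is replaced by $f(r)=0$.

\begin{Lemma}
\label{lemdir}
Let $p'$ be the number of pendant vertices other than $r$.
If $\lambda_1(G,\ell;r)\ge\pi^2$, then $L\le\beta+p'/2$.
\end{Lemma}

For the third, regard each edge as a resistor with resistance equal to its length.
If $e$ is not a bridge, let $R_e$ be the effective resistance between its endpoints in the graph with $e$ deleted.
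For a loop, $R_e=0$.

\begin{Lemma}
\label{lemres}
If $e$ is not a bridge, then
\begin{equation}
\label{res}
	\frac{\sqrt{\lambda_1(G,\ell)}}\pi\le\frac1{\ell(e)+R_e}+\frac1L.
\end{equation}
\end{Lemma}

Section 2 collects standard facts, the examples, and some auxiliary lemmas.
Section 3 contains the proofs of Lemmas \ref{lemweyl} and \ref{lemdir} and of Theorems \ref{thmall}--\ref{thmlow}.
Section 4 contains the proofs of Lemma \ref{lemres} and of Theorems \ref{thmgap}--\ref{thmcounter}.

Several of our tools are borrowed.
Lemma \ref{lemweyl} starts from the counting formula of Kottos and Smilansky \cite{KS}.
Lemma \ref{lemres} adapts the balancing argument of Hersch \cite{H} and the pullback of test functions used by Yang and Yau \cite{YY}.
The number of ends appears in the multiplicity bounds of Kac and Pivovarchik \cite{KP}.
Effective resistance was used by Naderi and Nicolussi \cite{NN} to minimize the spectral gap over mass densities.
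Upper bounds involving other quantities, such as the number of edges or the girth, can be found in \cite{KKMM} and \cite{BKKM2}.

\section{Background}

This section assembles the facts needed later; a general reference is \cite{BK}.
Let $H^1(G,\ell)$ be the space of continuous functions on $G$ with square integrable derivative, and put
\begin{equation}
	Q(f)=\int\big(|f'|^2-\pi^2|f|^2\big).
\end{equation}
We use two consequences of the min-max principle.
If $Q\ge0$ on a subspace of $H^1(G,\ell)$ defined by $j$ linear conditions, then $\lambda_j\ge\pi^2$.
If $Q$ is negative on $j+1$ functions, no two of which are nonzero at the same point, then $\lambda_j<\pi^2$.

By scaling, $M_j(G)$ is the supremum of $L$ over the metrics with $\lambda_j\ge\pi^2$.
Vertices of degree two may be inserted or removed without changing the spectrum, $\beta$, $p$, or $b$.
Contracting edges does not decrease any eigenvalue \cite[Lemma 2.4]{A}.
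If edges of length zero are regarded as contracted, then $\lambda_j(G,\ell)$ is continuous on the set of nonzero, nonnegative length functions; see \cite[Appendix A]{BL} and \cite{BLS}.
Consequently $M_j(G)\ge M_j(A)$ for each contraction $A$ of $G$, and the supremum $M_j(G)$ is attained on $G$ or on one of its contractions.

We also need Foster's theorem \cite{F}, in the following form (see \cite{BF}).
If $G$ has no bridges, then
\begin{equation}
\label{foster}
	\sum_e\frac{\ell(e)}{\ell(e)+R_e}=\beta.
\end{equation}

\begin{Example}
\label{exinterval}
By Wirtinger's inequalities, $Q(f)\ge0$ in each of these situations:
\begin{enumerate}
\item on an interval of length $1/2$, if $f$ vanishes at one endpoint;
\item on an interval of length $1$, if the endpoint values of $f$ sum to zero;
\item on a loop of length $2$, if $f$ has mean zero.
\end{enumerate}
By (2), a dipole whose edges all have length one satisfies $\lambda_1\ge\pi^2$.

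On $[0,s]$ with $s<1$, the real function minimizing $Q$ with given endpoint values solves $-f''=\pi^2f$.
Hence
\begin{equation}
\label{twoends}
	Q(f)\ge\pi\,\frac{(f(0)^2+f(s)^2)\cos\pi s-2f(0)f(s)}{\sin\pi s}.
\end{equation}
If $s<1/2$, minimizing over $f(s)$ gives
\begin{equation}
\label{oneend}
	Q(f)\ge-\pi\tan(\pi s)f(0)^2.
\end{equation}
\end{Example}

\begin{Example}
\label{exP}
Let $a=\frac1\pi\arctan\sqrt2$.
Then $\cos2\pi a=-1/3$, so $4a=1+\kappa$.
Let $v$ and $w$ be the vertices of degree three in $P$.
Give the two edges joining them the lengths $a$ and $1+a$, and give both pendant edges the length $a$.
The total length is $2+\kappa$.

Let $x$ be the point reached by travelling a length one from $v$ along the long edge.
We claim that the single condition $f(v)+f(x)=0$ implies $Q(f)\ge0$.
The segment from $v$ to $x$ contributes a nonnegative amount.
Apply \eqref{twoends} to the short edge and to the segment from $x$ to $w$.
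The mixed terms cancel, so these two contribute at least
\begin{equation}
	2\pi\cot(\pi a)\big(f(v)^2+f(w)^2\big)=\sqrt2\,\pi\big(f(v)^2+f(w)^2\big).
\end{equation}
By \eqref{oneend}, the pendant edges contribute at least $-\sqrt2\,\pi(f(v)^2+f(w)^2)$.
This proves the claim.
\end{Example}

We next recall how $N(k)$ is expressed by a determinant.
Let $W$ be a square matrix with operator norm $\|W\|\le1$ whose eigenvalues $w_i$ all differ from one.
Define
\begin{equation}
	\theta(W)=\sum_i\arg(1-w_i),
\end{equation}
where each argument lies in $(-\pi/2,\pi/2)$.
This is a continuous branch of $\arg\det(I-W)$, and $\theta(0)=0$.

\begin{Lemma}
\label{schur}
Let $W=\left(\begin{smallmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{smallmatrix}\right)$ satisfy $\|W\|<1$, and let
$W'=W_{22}+W_{21}(I-W_{11})^{-1}W_{12}$.
Then $\|W'\|<1$ and $\theta(W)=\theta(W_{11})+\theta(W')$.
\end{Lemma}

\begin{proof}
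Given $y\ne0$, let $x=(I-W_{11})^{-1}W_{12}y$.
Then $W$ maps $(x,y)$ to $(x,W'y)$, so $|W'y|<|y|$.
Since $\det(I-W)=\det(I-W_{11})\det(I-W')$, the asserted identity holds modulo $2\pi$.
Both sides are continuous on the ball $\|W\|<1$ and vanish at $W=0$, so they are equal.
\end{proof}

Each edge $e$ has two half-edges $h$ and $\bar h$.
We define two unitary matrices indexed by the half-edges.
The matrix $\Sigma$ is block diagonal, with the block $\frac2dJ-I$ at a vertex of degree $d$, where $J$ is the matrix of ones.
The matrix $Z(k)$ is given by $(Z(k)\xi)_h=e^{ik\ell(e)}\xi_{\bar h}$.
Let $U(k)=\Sigma Z(k)$.
The following formula is known \cite{KS,FKW}; we include a proof to fix the constant.

\begin{Lemma}
\label{count}
If $k>0$ and $k^2$ is not an eigenvalue, then
\begin{equation}
	N(k)=\frac{kL}\pi-\frac{\beta-1}2-\frac{\theta(U(k))}\pi.
\end{equation}
\end{Lemma}

\begin{proof}
In the coordinate $x$ starting at $h$, write a solution of $-f''=k^2f$ as $\xi_he^{ikx}+(Z(k)\xi)_he^{-ikx}$.
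The vertex conditions become $\xi=U(k)\xi$.
So for $k>0$, the multiplicity of $k^2$ equals $\dim\ker(I-U(k))$.

We have $U'=iU\mathcal L$, where $\mathcal L$ is the diagonal matrix of edge lengths.
Hence the eigenvalues of $U(k)$ can be written as $e^{i\phi_m(k)}$, with $\phi_m'>0$ and $\sum\phi_m'=2L$.
For $0<\phi<2\pi$, we have $\arg(1-e^{i\phi})=(\phi-\pi)/2$.
Thus $\theta(U(k))$ has derivative $L$ between eigenvalues, and at an eigenvalue it drops by $\pi$ times the multiplicity.
It follows that $N(k)-kL/\pi+\theta(U(k))/\pi$ is constant.

Now let $k\to0$, so that $N(k)=1$.
Since $U(0)$ is real, its eigenvalues other than one make no net contribution to the limit of $\theta$.
Each eigenvalue equal to one contributes $-\pi/2$.
It remains to check that there are $\beta+1$ of these.
The matrices $\Sigma$ and $Z=Z(0)$ are involutions.
If $\Sigma Z\xi=\xi$, then both matrices fix $\xi+Z\xi$, and both change the sign of $\xi-Z\xi$.
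The vectors fixed by both are the constants.
The vectors whose sign is changed by both are the circulations on $G$, which form a space of dimension $\beta$.
\end{proof}

We finish with two facts about graphs.

\begin{Lemma}
\label{cubic}
Suppose $G$ has no vertices of degree two.
Then $G$ is a contraction of a graph with the same $\beta$, $p$, and $b$, in which every vertex has degree one or three.
\end{Lemma}

\begin{proof}
Replace a vertex $v$ of degree at least four by two vertices joined by a new edge, giving each at least two of the half-edges at $v$.
This preserves $\beta$ and $p$, and an old edge is a bridge afterwards exactly when it was one before.
If $v$ lies on a cycle, separate the two half-edges of that cycle.
Then the new edge is not a bridge, and the tree of pieces is unchanged.
If $v$ lies on no cycle, each new vertex is a piece incident to at least three bridges.
In both cases $b$ is preserved.
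Repeat until all degrees are at most three.
\end{proof}

Given an ordering of the vertices, call a vertex a \emph{source} if it has no earlier neighbor.

\begin{Lemma}
\label{order}
Suppose all degrees in $G$ are one or three.
If $G$ has a bridge, subdivide one bridge by a new vertex $t$; otherwise let $t$ be any vertex.
The vertices can be ordered so that $t$ is last and every other vertex has a later neighbor.
Moreover, this can be done with exactly one source in each end and no others if $G$ has a bridge, and with a single source if it does not.
\end{Lemma}

\begin{proof}
We use the $st$-numbering theorem \cite{LEC}.
It states that, given two distinct vertices of a connected graph without cut vertices, there is an ordering which starts at one and finishes at the other, and in which every remaining vertex has both an earlier and a later neighbor.
Since degrees are at most three, a piece with more than one vertex has no loops or cut vertices.
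This settles the bridgeless case.

Otherwise, list the pieces in order of decreasing distance from $t$ in the tree of pieces.
In a piece $B$ with more than one vertex, take an $st$-numbering which finishes at the vertex incident to the bridge leading toward $t$.
If $B$ is an end, start at any other vertex.
If not, start at a vertex incident to another bridge.
This is a different vertex, because each vertex of $B$ meets at most one bridge.
The resulting order has the stated properties.
\end{proof}

\section{Eigenvalue estimates}

Here we prove the results which concern all indices $j$.
We begin with Lemma \ref{lemweyl}.
The idea is to build up $\det(I-U)$ one vertex at a time and to bound the change in its argument at each step.

\begin{proof}[Proof of Lemma \ref{lemweyl}]
Inserting sufficiently short edges does not change $N(k)$.
So by Lemma \ref{cubic}, we may assume that all degrees are one or three.
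Choose $t$ and an ordering as in Lemma \ref{order}.
Let $\alpha=\arcsin\frac13$, and fix $0<\eta<1$.
By Lemma \ref{count} and the continuity of $\theta$, it is enough to prove
\begin{equation}
\label{goal}
	|\theta(\eta U(k))|\le\frac\pi2(\beta+p+b-1)+2\alpha(\beta-b).
\end{equation}

Write $Z=\eta Z(k)$.
For a set of vertices $A$, let $W_A$ be the principal submatrix of $\Sigma Z$ indexed by the half-edges of the induced subgraph $G[A]$.
For a vertex $v$, let $A$ be the set of earlier vertices, and define
\begin{equation}
	\delta_v=\theta(W_{A\cup\{v\}})-\theta(W_A),
\end{equation}
where $\theta$ of an empty matrix is zero.
Then $\theta(\eta U(k))=\sum_v\delta_v$.

Suppose $v$ has degree $d$, carries no loop, and is joined to $A$ by $m\ge1$ edges.
Let $X$ be the set of half-edges of $G[A]$.
Let $Y$ and $Y'$ be the half-edges of the $m$ joining edges at $A$ and at $v$, respectively.
With respect to $X,Y,Y'$,
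\begin{equation}
	W_{A\cup\{v\}}=
	\begin{pmatrix}
		W_A&0&\Sigma_{XY}D\\
		\Sigma_{YX}Z_{XX}&0&\Sigma_{YY}D\\
		0&SD&0
	\end{pmatrix}.
\end{equation}
Here $D$ is diagonal with entries $\eta e^{ik\ell(e)}$, and $S$ is the $m\times m$ matrix $\frac2dJ-I$.
Eliminating $X$ by Lemma \ref{schur} leaves the matrix
$\left(\begin{smallmatrix}0&TD\\SD&0\end{smallmatrix}\right)$,
of norm less than one, where
\begin{equation}
	T=\Sigma_{YY}+\Sigma_{YX}Z_{XX}(I-W_A)^{-1}\Sigma_{XY}.
\end{equation}
Eliminating $Y$ as well, we find
\begin{equation}
\label{step}
	\delta_v=\theta(SC),\qquad C=DTD,\qquad\|C\|<1.
\end{equation}
If the $m$ edges lead to different components of $G[A]$, then $T$ and $C$ are diagonal.

There are six kinds of vertices.
In several cases we use the following remark.
If $\det(I-W)$ has positive real part on a connected family of matrices containing zero, then $|\theta(W)|<\pi/2$ on that family.

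\emph{Case 1:}
The vertex $v$ is a source without a loop.
No half-edges are added, so $\delta_v=0$.

\emph{Case 2:}
The vertex $v$ carries a loop $e$.
Then $v$ is an end, hence a source.
A $2\times2$ diagonal block is added to $W_A$, with eigenvalues $z$ and $z/3$, where $z=\eta e^{ik\ell(e)}$.
On the unit circle, the real part of $(1-z)(3-z)$ equals $2(1-\operatorname{Re}z)^2$.
It is therefore positive in the open disk, and $|\delta_v|\le\pi/2$.

\emph{Case 3:}
We have $d=3$ and $m=1$.
Then $\delta_v=\arg(1+C/3)$ with $|C|<1$, so $|\delta_v|\le\alpha$.

\emph{Case 4:}
We have $d=3$ and $m=2$, and both edges lead to the same component of $G[A]$.
The eigenvalues of $S$ are $-1$ and $1/3$.
In an orthonormal eigenbasis, $SC=\operatorname{diag}(1,\frac13)\,\widetilde C$ with $\|\widetilde C\|<1$.
Lemma \ref{schur}, applied to $SC$ and to $\widetilde C$, gives $\delta_v=\arg(1-z_1)+\arg(1-z_2/3)$ with $|z_1|,|z_2|<1$.
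Thus $|\delta_v|\le\pi/2+\alpha$.

\emph{Case 5:}
We have $d=3$ and $m=2$, and the edges lead to different components.
Then $C=\operatorname{diag}(z_1,z_2)$ with $|z_1|,|z_2|<1$, and
\begin{equation}
	3\det(I-SC)=4-(1-z_1)(1-z_2).
\end{equation}
This has positive real part, so $|\delta_v|\le\pi/2$.

\emph{Case 6:}
We have $v=t$.
If $t$ subdivides a bridge, then $m=d=2$ and $C=\operatorname{diag}(z_1,z_2)$.
So $\det(I-SC)=1-z_1z_2$, and $|\delta_t|\le\pi/2$.
If $G$ has no bridges, then $m=3$, and \eqref{step} gives $|\delta_t|\le3\pi/2$.

It remains to count.
Let $n_i$ be the number of vertices in Case $i$.
The graph has $2\beta-2+p$ vertices of degree three.

Suppose $G$ has a bridge.
The number of components of $G[A]$ rises by one at each of the $p+b$ sources and falls by one in Cases 5 and 6.
Hence $n_5=p+b-2$.
Independent cycles are created one at a time in Cases 2 and 4, so $n_2+n_4=\beta$.
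Exactly $b$ sources have degree three, so
\begin{equation}
	n_3+n_4=(2\beta-2+p)-b-n_5=2(\beta-b).
\end{equation}
Therefore $\sum|\delta_v|\le\frac\pi2(n_2+n_4+n_5+1)+\alpha(n_3+n_4)$, which is \eqref{goal}.

Suppose $G$ has no bridges, so $p=0$ and $b=2$.
There is one source, and $n_2=n_5=0$.
The last vertex creates two independent cycles, so $n_4=\beta-2$.
Also $n_3+n_4=2\beta-4$.
Therefore $\sum|\delta_v|\le\frac\pi2(\beta+1)+2\alpha(\beta-2)$, which is again \eqref{goal}.
\end{proof}

Theorem \ref{thmall} follows at once.

\begin{proof}[Proof of Theorem \ref{thmall}]
If $k^2<\lambda_j(G,\ell)$, then $N(k)\le j$.
Apply Lemma \ref{lemweyl} and let $k^2$ increase to $\lambda_j(G,\ell)$.
\end{proof}

The extremal graphs are assembled from the examples in Section 2.

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Take a star with $p+b$ edges of length $1/2$.
Prolong one edge by a chain of $\beta-b$ copies of the metric graph in Example \ref{exP} and $j-1-\beta$ intervals of length one, joined at their pendant vertices.
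Then attach loops of length two at $b$ of the $p+b$ pendant vertices.
The result has invariants $\beta$, $p$, and $b$.
Up to vertices of degree two, the underlying graph does not depend on $j$.

Require $f$ to vanish at the center of the star.
On each copy of $P$, each unit interval, and each loop, impose the condition from Example \ref{exinterval} or \ref{exP}.
These are $j$ linear conditions, and they imply $Q(f)\ge0$.
Hence $\lambda_j\ge\pi^2$.
The total length is
\begin{equation}
	\frac{p+b}2+(2+\kappa)(\beta-b)+(j-1-\beta)+2b,
\end{equation}
which equals the right side of \eqref{all}.

For the second statement, join $\beta-1$ copies of $P$ and $j-\beta+1$ unit intervals in a closed ring.
This graph has no bridges and has Betti number $\beta$.
As before, $\lambda_j\ge\pi^2$.
Its length is $j-1+\beta+\kappa(\beta-1)$, while the right side of \eqref{all} is $j+\beta+\kappa(\beta-2)$.
\end{proof}

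We turn to the Dirichlet estimate, which is proved by adding up Pr\"ufer angles.

\begin{proof}[Proof of Lemma \ref{lemdir}]
Removing the point $r$ splits the metric graph into components.
The numbers $L$, $\beta$, and $p'$ are additive over their closures, and $\lambda_1(G,\ell;r)$ is the least of the corresponding eigenvalues.
So we may assume there is one component.
After enlarging the metric by a constant factor, we may also assume $\lambda_1(G,\ell;r)=\pi^2$.
Let $f$ be a first eigenfunction, chosen positive away from $r$.

For a half-edge $h$ at a vertex $v\ne r$, let $f_h'(v)$ be the derivative into $h$, and put
\begin{equation}
	\gamma_h=\frac1\pi\arctan\frac{f_h'(v)}{\pi f(v)}\in\Big(-\frac12,\frac12\Big).
\end{equation}
For half-edges at $r$, put $\gamma_h=1/2$.
Along an edge $e$, the function $\frac1\pi\arctan(f'/\pi f)$ has derivative $-1$.
Hence $\ell(e)=\gamma_h+\gamma_{\bar h}$, and $L=\sum_h\gamma_h$.

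Let $v\ne r$ have degree $d_v$.
The vertex condition reads $\sum_{h\sim v}\tan\pi\gamma_h=0$.
If $d_v=1$, then $\gamma_h=0$.
If $d_v\ge2$, then two of the angles at $v$ have a nonpositive sum.
Indeed, either two angles are nonpositive, or exactly one is, and then the vertex condition makes its absolute value at least as large as each of the others.
So $\sum_{h\sim v}\gamma_h\le d_v/2-1$ when $d_v\ge2$.
Summing over the vertices,
\begin{equation}
	L\le\frac{d_r}2+\sum_{v\ne r}\Big(\frac{d_v}2-1\Big)+\frac{p'}2=\beta+\frac{p'}2.\qedhere
\end{equation}
\end{proof}

This lemma lets us discard all but $j$ of the ends which contain cycles.

\begin{proof}[Proof of Theorem \ref{thmlow}]
We use induction on $\beta$.
Since $\kappa<1/2$, Theorem \ref{thmall} gives the result whenever $b\le c$.
This includes the case $\beta=2$.
So assume $b>c$, which means $3\le j+1\le b\le\beta$.
We may assume there are no vertices of degree two.
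Let $\ell$ be a metric with $\lambda_j\ge\pi^2$.

For each end containing a cycle, let $H$ be the union of the end and its bridge, and let $r$ be the endpoint of the bridge outside the end.
The $b$ sets $H\setminus\{r\}$ are pairwise disjoint.
Since $b\ge j+1$, at least one of these subgraphs satisfies $\lambda_1(H,\ell;r)\ge\pi^2$.
By Lemma \ref{lemdir}, its length is at most $\beta(H)$.

Let $A$ be obtained by contracting this subgraph, so that $\lambda_j(A,\ell)\ge\pi^2$.
Since $r$ has degree at least three in $G$, we have $p(A)=p$.
Also $\beta>\beta(A)\ge b-1\ge j$.
By induction,
\begin{equation}
	L\le\beta(H)+j-1+\beta(A)+\frac{p+j}2+\kappa\big(\beta(A)-j\big).
\end{equation}
The theorem follows, because $\beta(H)+\beta(A)=\beta$.
\end{proof}

\section{The spectral gap}

This section contains the results for $j=1$.
To prove Lemma \ref{lemres}, we map the graph harmonically onto a circle and pull back test functions.

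\begin{proof}[Proof of Lemma \ref{lemres}]
Scale the metric so that $\lambda_1(G,\ell)=\pi^2$, and let $\rho=\ell(e)+R_e$.
There is nothing to prove if $\rho\le1$, so write $\rho=1+\epsilon$ with $\epsilon>0$.
Then \eqref{res} is equivalent to
\begin{equation}
\label{resgoal}
	L\le1+\frac1\epsilon.
\end{equation}

Let $v$ and $w$ be the endpoints of $e$.
On the graph with $e$ deleted, let $u$ be the potential of a unit current from $w$ to $v$, with $u(v)=0$.
It is linear on each edge, and $0\le u\le u(w)=R_e$.
Along $e$, from $w$ to $v$, let $u$ increase with slope one from $R_e$ to $\rho$.
This defines a continuous map $u:G\to\R/\rho\Z$ whose outgoing slopes sum to zero at each vertex.
The total current through a level set is one, so for all but finitely many $y$,
\begin{equation}
\label{flux}
	\sum_{u(x)=y}|u'(x)|=1.
\end{equation}

Let $\mu$ be the image under $u$ of the length measure on $G$.
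It has total mass $L$.
It consists of finitely many atoms and the density $\sum_{u(x)=y}|u'(x)|^{-1}$, which is at least one by \eqref{flux}.
Thus $\mu\ge dy$.
For a Lipschitz function $F:\R/\rho\Z\to\C$, \eqref{flux} also gives $\int_G|(F\circ u)'|^2=\int|F'|^2\,dy$.
Therefore, if $\int F\,d\mu=0$ and $|F|\ge1$, then
\begin{equation}
\label{poincare}
	\int|F'|^2\,dy\ge\pi^2\int|F|^2\,d\mu\ge\pi^2L+\pi^2\int\big(|F|^2-1\big)\,dy.
\end{equation}

We now construct a family of functions $F_\tau$, for $\tau\ge0$.
Let $\Phi$ be linear on $[0,1]$ and on $[1,\rho]$, with $\Phi(0)=0$, $\Phi(1)=\pi$, and $\Phi(\rho)=2\pi$.
For $0\le\tau\le1$, put
\begin{equation}
	F_\tau(y)=\exp\Big(i(1-\tau)\frac{2\pi y}\rho+i\tau\Phi(y)\Big).
\end{equation}
For $\tau\ge1$, put
\begin{equation}
	F_\tau(y)=
	\begin{cases}
		\cos\pi y+i\tau\sin\pi y & 0\le y\le1,\\
		e^{i\Phi(y)} & 1\le y\le\rho.
	\end{cases}
\end{equation}
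These functions are Lipschitz on $\R/\rho\Z$, depend continuously on $\tau$, and satisfy $|F_\tau|\ge1$.
We claim that
\begin{equation}
\label{energy}
	\int|F_\tau'|^2\,dy-\pi^2\int\big(|F_\tau|^2-1\big)\,dy\le\pi^2\Big(1+\frac1\epsilon\Big).
\end{equation}
For $\tau\ge1$, the interval $[0,1]$ contributes $\pi^2$ and the interval $[1,\rho]$ contributes $\pi^2/\epsilon$, so equality holds.
For $\tau\le1$, the left side equals
\begin{equation}
\label{smalltau}
	\frac{4\pi^2}\rho+\tau^2\int\Big(\Phi'-\frac{2\pi}\rho\Big)^2dy,
\end{equation}
which is at most its value at $\tau=1$.
This proves \eqref{energy}.

Finally, consider the continuous function
\begin{equation}
	V(s,\tau)=\int F_\tau(y-s)\,d\mu(y),\qquad s\in\R/\rho\Z,\quad\tau\ge0.
\end{equation}
If $V$ had no zero, the winding number of $s\mapsto V(s,\tau)$ about the origin would not depend on $\tau$.
For $\tau=0$, we have $V(s,0)=e^{-2\pi is/\rho}V(0,0)$, so it would be $-1$.
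For large $\tau$, we have $\operatorname{Im}V\ge2\tau/\pi-L>0$, so it would be $0$.
Hence $V(s,\tau)=0$ for some $s$ and $\tau$.
Applying \eqref{poincare} and \eqref{energy} to $F=F_\tau(\,\cdot-s)$ proves \eqref{resgoal}.
\end{proof}

For a graph without bridges, multiplying \eqref{res} by $\ell(e)$ and summing with \eqref{foster} already gives $M_1(G)\le\beta+1$.
Bridges are handled by Lemma \ref{lemdir}.

\begin{proof}[Proof of Theorem \ref{thmgap}]
Let $\ell$ be a metric with $\lambda_1(G,\ell)=\pi^2$ and $L>1$.
Since $M_1(G)\ge\beta+p/2\ge1$, it is enough to show that
\begin{equation}
\label{gapgoal}
	L\le\beta+\frac p2+\frac\beta{L-1}.
\end{equation}
An interior point $x$ of a bridge divides the graph into two sides.
Call a side \emph{small} if its lowest eigenvalue, with a Dirichlet condition at $x$, is at least $\pi^2$.
Because $\lambda_1=\pi^2$, at least one side is small.

\emph{Case 1:}
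Both sides are small for some $x$.
Then $\lambda_1(G,\ell;x)\ge\pi^2$, and Lemma \ref{lemdir} gives $L\le\beta+p/2$.

\emph{Case 2:}
Exactly one side is small for every $x$.
The two Dirichlet eigenvalues vary continuously with $x$, so the same side is small along the whole interior of each bridge.
Direct each bridge away from its small side.
The pieces form a finite tree, so there is a piece $B$ with no outgoing bridge.
If $G$ has no bridges, then $B=G$.

The rest of $G$ is a union of subgraphs $H_i$, one for each bridge at $B$, consisting of that bridge and everything beyond it.
Each $H_i$ meets $B$ in a single vertex $r_i$.
Letting $x$ tend to $r_i$ shows that $\lambda_1(H_i,\ell;r_i)\ge\pi^2$.
By Lemma \ref{lemdir},
\begin{equation}
\label{outside}
	L-L(B,\ell)\le\beta-\beta(B)+\frac p2.
\end{equation}
For an edge $e$ of $B$, the resistance $R_e$ is the same in $B$ as in $G$.
By Lemma \ref{lemres} for $G$ and \eqref{foster} for $B$,
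\begin{equation}
\label{inside}
	\Big(1-\frac1L\Big)L(B,\ell)\le\sum_{e\subset B}\frac{\ell(e)}{\ell(e)+R_e}=\beta(B).
\end{equation}
That is, $L(B,\ell)\le\beta(B)+\beta(B)/(L-1)$.
Adding \eqref{outside} proves \eqref{gapgoal}.
\end{proof}

Next we analyze the case of equality.

\begin{proof}[Proof of Theorem \ref{thmeq}]
Theorem \ref{thmgap} gives \eqref{leafless}, and Example \ref{exinterval} shows that equilateral dipoles attain it.
Conversely, suppose $\lambda_1(G,\ell)=\pi^2$ and $L=\beta+1$.
Then we are in Case 2 of the preceding proof, the piece $B$ has an edge, and \eqref{inside} is an equality.
So \eqref{res} is an equality for some edge $e$.

In the notation of the proof of Lemma \ref{lemres}, this means that $\epsilon=1/\beta$ and that \eqref{poincare} and \eqref{energy} are equalities.
In particular, $F\circ u$ is a complex eigenfunction with eigenvalue $\pi^2$.
It never vanishes, so $u$ is not constant on any edge.
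Since $\epsilon\ne1$, the expression \eqref{smalltau} is strictly increasing in $\tau$, so $\tau\ge1$.
The eigenvalue equation now forces $|u'|=1$ over the arc $(s,s+1)$ and $|u'|=1/\beta$ over the arc $(s+1,s+\rho)$.
By \eqref{flux}, a generic point of the first arc has one preimage, and a generic point of the second has $\beta$ preimages.

At every point of $G$, the outgoing slopes of $u$ are nonzero and sum to zero, so both signs occur.
It follows that $s$ and $s+1$ each have exactly one preimage, and that these are vertices of degree $\beta+1$.
Since $\sum_v(d_v-2)=2\beta-2$, all other vertices have degree two.
Thus $G$ consists of $\beta+1$ paths joining these two vertices, one over the first arc and $\beta$ over the second.
Each has length one.

We now prove the last assertion.
If the vertices split into two induced trees, contracting both trees gives a dipole with $\beta+1$ edges.
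Hence $M_1(G)\ge\beta+1$, and equality holds.

Conversely, suppose $M_1(G)=\beta+1$.
The supremum is attained on a graph $A$ obtained by contracting a set of edges $E_0$, possibly empty.
Since $p(G)=0$, each pendant vertex of $A$ comes from a component of $E_0$ containing a cycle.
Hence $p(A)\le\beta-\beta(A)$.
On the other hand, Theorem \ref{thmgap} gives $\beta\le\beta(A)+p(A)/2$.
Therefore $\beta(A)=\beta$ and $p(A)=0$, so $A$ is a subdivided dipole by the first part of the proof.

Contracting further, we obtain a dipole from $G$ without lowering the Betti number.
The contracted edges, together with the vertices of $G$, thus form a forest with two components.
Every other edge joins one component to the other.
These components are the required induced trees.
\end{proof}

It remains to verify the counterexample.

\begin{proof}[Proof of Theorem \ref{thmcounter}]
The graph $P$ has $\beta=1$, $p=2$, and $b=0$.
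So Theorem \ref{thmall} gives $M_1(P)\le2+\kappa$, and Example \ref{exP} gives the reverse inequality.

A dipole or stower obtained by contracting $P$ is a path, or a cycle with at most two pendant edges attached at one point.
Each of these is an interval of length $L$ with at most one pair of points identified.
An identification imposes one linear condition on $H^1$.
Hence $\lambda_1$ is at most the second positive eigenvalue of the interval, which is $4\pi^2/L^2$.
This shows that $M_1\le2$.

Finally, in Example \ref{exP}, replace the segment from $v$ to $x$ by $\beta$ parallel edges of length one.
The condition $f(v)+f(x)=0$ still implies $Q(f)\ge0$, so $\lambda_1\ge\pi^2$.
The new graph has Betti number $\beta$, two pendant vertices, and length $\beta+1+\kappa$.
\end{proof}

\end{document}
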